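\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\title[The Franchetta conjecture in the rationally connected case]
{A simpler proof of O'Grady's generalized Franchetta conjecture for rationally connected universal K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

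\begin{document}

\begin{abstract}
Lu recently deduced O'Grady's generalized Franchetta conjecture from its cohomological version, due to Bergeron--Li, in every genus for which the universal K3 surface is rationally connected. We give a more elementary deduction. It needs no Abel--Jacobi map in codimension two, no $K$-theory, no automorphic vanishing theorem in odd degree, and no mixed Hodge theory with coefficients. We use instead Picard varieties, the vanishing of the third Betti number of a K3 surface, and the fact that pairwise incident lines are concurrent or coplanar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. By Beauville--Voisin \cite{BV}, the points that lie on rational curves in a projective K3 surface $S$ all have the same class $o_S\in\CH^2(S)$. Products of divisors on $S$ lie in $\ZZ o_S$, and $c_2(S)=24o_S$.

Fix $g\ge3$. Let $\cF_g'$ be the moduli space of those primitively polarized K3 surfaces of degree $2g-2$ that have no nontrivial polarized automorphism. It is a smooth quasi-projective variety with a universal family $\pi:\cS_g'\to\cF_g'$. We write $S_x$ for the fibre over a closed point $x$, and $\cS_V$ for the preimage of a subvariety $V$. O'Grady \cite[Section 5]{OG} proposed the following analogue of Franchetta's conjecture for curves.

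\begin{conj}[Generalized Franchetta conjecture]
\label{conj}
One has $\alpha|_{S_x}\in\ZZ o_{S_x}$ for all $\alpha\in\CH^2(\cS_g')$ and all closed points $x\in\cF_g'$.
\end{conj}

The first cases came from explicit geometry. Pavic--Shen--Yin \cite{PSY} treated $g\le10$ and $g=12,13,16,18,20$ with Mukai models, Fu--Laterveer \cite{FL} treated $g=14$ with cubic fourfolds, and Lu \cite{Lu11} treated $g=11$ with Mukai's program. Lu then found a criterion that covers all of these \cite[Theorem 1.2]{Lu}. Our purpose is to simplify its proof.

\begin{theorem}[Lu]
\label{thm:main}
Conjecture \ref{conj} is true for every $g\ge3$ such that $\cS_g'$ is rationally connected.
\end{theorem}

The hypothesis means that a smooth projective model of $\cS_g'$ is rationally connected. It also holds for $g=22$ by Farkas--Verra \cite{FV}, and for $g=21$ by Meng \cite{Meng}.

Like Lu, we start from the cohomological form of the conjecture, which Bergeron and Li established in all genera \cite[Theorem 1.2.1]{BL}. It is the only automorphic result that we use.

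\begin{theorem}[Bergeron--Li]
\label{thm:BL}
Given $\alpha\in\CH^2(\cS_g')$, one can find $t\in\QQ$ and a dense Zariski open subset $V\subset\cF_g'$ such that $\alpha-tc_2(T_\pi)$ has class zero in $H^4(\cS_V,\QQ)$.
\end{theorem}

\begin{remark}
For an arbitrary family of K3 surfaces, this property and rational connectedness do not suffice. Take a smooth quartic $S$, a point $p\in S$ with $[p]\ne o_S$, and a general pencil of quartics that contains $S$ and has $p$ as a base point. The total space is rational. Over a small affine open subset of the base, a class in $H^4$ is determined by its degree on a fibre, so the analogue of Theorem \ref{thm:BL} holds. Yet the section defined by $p$ does not restrict to $o_S$.
\end{remark}

We keep Lu's plan, which is to control $H^3$ and conclude that the cycle class map of $\cS_V$ is injective in codimension two. Earlier, Li--Zhang \cite{LZ} had used $H^3$ to lift Theorem \ref{thm:BL} to Deligne--Beilinson cohomology. We replace the main argument in each half of the plan.
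\begin{enumerate}
\item For the injectivity, \cite{Lu} identifies the algebraically trivial cycles of codimension two with an intermediate Jacobian. This uses Murre's theorem \cite{Mur}, as repaired by Kahn \cite{Kah}, and hence the Merkurjev--Suslin theorem. We only compare two abelian subvarieties of a Picard variety.
\item For $H^3$, \cite{Lu} applies the automorphic vanishing theorem \cite[Proposition 6.2.1]{BL} in degrees $1$ and $3$ on a level cover. It then follows weights through the Leray spectral sequence and through cohomology with coefficients in a variation of Hodge structure. Our argument is topological. The part of $H^3$ that involves the primitive cohomology of the fibres is removed by an elementary fixed point lemma, and the rest by the rational connectedness of the base.
\end{enumerate}
No result of \cite{Lu} is assumed. Section \ref{sec:chow} carries out (1). Section \ref{sec:proof} carries out (2) and proves Theorem \ref{thm:main}.

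\section{An injectivity result for the second Chow group}
\label{sec:chow}

The goal of this section is Proposition \ref{prop:injective}, a form of \cite[Proposition 2.2]{Lu}. We begin by recalling how Bloch and Srinivas pass from codimension two cycles to divisors.

\textbf{Convention.} Cohomology has rational coefficients unless others are shown. The smooth projective varieties $W$ and $D$ below may be disconnected.

\begin{lemma}[Bloch--Srinivas]
\label{lem:BS}
Let $X$ be a smooth projective rationally connected variety of dimension $n$. There are a smooth projective variety $W$ of pure dimension $n-1$, a morphism $j:W\to X$, and a correspondence $\rho\in\CH_n(X\times W)_\QQ$ for which the compositions
\begin{gather*}
\CH^2(X)_\QQ\xrightarrow{\ \rho_*\ }\CH^1(W)_\QQ\xrightarrow{\ j_*\ }\CH^2(X)_\QQ,\\
H^k(X)\xrightarrow{\ \rho_*\ }H^{k-2}(W)\xrightarrow{\ j_*\ }H^k(X)\qquad(k>0)
\end{gather*}
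are the identity. In particular, all classes of positive degree in $H^*(X)$ vanish on $X\setminus j(W)$.
\end{lemma}

\begin{proof}
Since $\CH_0(X)=\ZZ$, the decomposition of the diagonal \cite[Proposition 1]{BS} gives $\Delta_X=\{x\}\times X+Z$ in $\CH_n(X\times X)_\QQ$, with $Z$ supported on $X\times W_0$ for a divisor $W_0\subset X$. Let $W$ be a resolution of $W_0$, and lift $Z$ to a cycle $\rho$ with rational coefficients on $X\times W$. The term $\{x\}\times X$ acts as zero in positive degree.
\end{proof}

\begin{proposition}
\label{prop:injective}
Let $X$ be a smooth projective rationally connected variety, and let $X^\circ\subset X$ be the complement of a divisor. If the restriction $H^3(X)\to H^3(X^\circ)$ is zero, then $\cl:\CH^2(X^\circ)_\QQ\to H^4(X^\circ)$ is injective.
\end{proposition}

\begin{proof}
Let $D$ be a resolution of $X\setminus X^\circ$, with its map $\iota:D\to X$. By Deligne \cite[Corollaire 8.2.8]{Del}, the sequence
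\begin{equation}
\label{eq:gysin}
H^{k-2}(D)\xrightarrow{\ \iota_*\ }H^k(X)\longrightarrow H^k(X^\circ)
\end{equation}
is exact for every $k$.

Extend a given element of the kernel of $\cl$ to a cycle $\alpha\in\CH^2(X)_\QQ$. We first make a standard reduction, which is also made in \cite[Lemma 2.1]{Lu}. By \eqref{eq:gysin}, the Hodge class $\cl(\alpha)$ lies in $\iota_*H^2(D)$. Polarizable Hodge structures are semisimple, so it is the image of a Hodge class on $D$, which is the class of a $\QQ$-divisor by the Lefschetz $(1,1)$-theorem. Subtracting the pushforward of this divisor does not change $\alpha|_{X^\circ}$. We may therefore assume that $\cl(\alpha)=0$. In the notation of Lemma \ref{lem:BS}, we then have $\rho_*\alpha\in\Pic^0(W)_\QQ$.

Choose $m>0$ with $m\rho$ integral, and consider the homomorphisms of abelian varieties
\[
m\rho_*j_*:\Pic^0(W)\to\Pic^0(W),\qquad m\rho_*\iota_*:\Pic^0(D)\to\Pic^0(W).
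\]
On $H_1(\Pic^0(-),\QQ)=H^1(-)$ they act by the same correspondences. Now $j_*H^1(W)=H^3(X)$ by Lemma \ref{lem:BS}, and $\iota_*H^1(D)=H^3(X)$ by \eqref{eq:gysin} and the hypothesis. Thus the two homomorphisms have the same image on rational first homology, and so their images are the same abelian subvariety. Hence, for some $\beta\in\Pic^0(D)_\QQ$,
\[
\rho_*\alpha=\rho_*j_*(\rho_*\alpha)=\rho_*\iota_*\beta .
\]
Applying $j_*$ gives $\alpha=\iota_*\beta$, which vanishes on $X^\circ$.
\end{proof}

\section{Proof of the conjecture in the rationally connected case}
\label{sec:proof}

We now check the hypothesis of Proposition \ref{prop:injective} for the universal family. Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, let $e,f$ be the standard basis of the first hyperbolic plane $U$, and put
\[
h=e+(g-1)f,\qquad P=h^\perp\subset\Lambda_\QQ .
\]
Let $\cD$ be one of the two components of the period domain of $P$; it is contractible. Let $\Gamma$ be the group of isometries of $\Lambda$ that fix $h$ and preserve $\cD$. A \emph{root} is a vector $\delta\in\Lambda$ with $\delta^2=-2$, and $s_\delta$ is the reflection in $\delta$.

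The next lemma also follows from Margulis's vanishing theorem for lattices of higher rank (see \cite[Theorem 1]{Sta}). We prove it by hand. We need only Eichler's criterion \cite[Proposition 3.3]{GHS}: in an even unimodular lattice containing $U^{\oplus 2}$, any two primitive vectors with the same square differ by an isometry.

\begin{lemma}
\label{lem:fixed}
$H^1(\Gamma,P)=0$.
\end{lemma}

\begin{proof}
A cocycle $c$ defines an affine action $x\mapsto\gamma x+c(\gamma)$ of $\Gamma$ on $P$. We must show that this action has a fixed point. Note that an affine involution always has fixed points, namely the midpoints of its orbits.

For each sublattice $M\cong U$ of $\Lambda$ containing $h$, let $\sigma_M$ be the involution $(1,-1)$ of $\Lambda=M\oplus M^\perp$. Both $\sigma_M$ and the reflections in roots $\delta\in M^\perp$ fix $h$ and some point of $\cD$, so they belong to $\Gamma$. For the affine action, the fixed locus of $\sigma_M$ is a line $\ell_M$ with direction $M_\QQ\cap P$. For a root $\delta\in M^\perp$, the reflection $s_\delta$ commutes with $\sigma_M$ and is trivial on $M$, so it acts on $\ell_M$ by a translation. Having finite order, it fixes $\ell_M$ pointwise.

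We claim that $\ell_M$ meets $\ell_{M'}$ whenever $M\ne M'$. The lattice $M+M'$ has rank three, so $K=(M+M')^\perp$ is the orthogonal complement of a primitive vector in $M^\perp\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}$. By Eichler's criterion we can place this vector in the first summand. Thus $K\cong U\oplus K'$, where $K'$ is even, possibly degenerate, and contains $E_8(-1)$. If $e',f'$ is the standard basis of this copy of $U$, the vectors
\[
\delta_k=k+e'-(1+k^2/2)f'\qquad(k\in K')
\]
are roots. They span $K_\QQ$, because $\delta_k-\delta_{-k}=2k$ and $k^2$ is not constant. The common fixed locus of the reflections $s_{\delta_k}$ contains $\ell_M$ and $\ell_{M'}$. Its direction is $K^\perp_\QQ\cap P=(M+M')_\QQ\cap P$, so it is a plane. The two lines are not parallel, and the claim follows.

The lines $\ell_M$ are not all coplanar. Indeed, $M=\langle h,f+w\rangle$ is a hyperbolic plane for every isotropic $w\in\langle e,f\rangle^\perp$, and these lattices span $\Lambda_\QQ$. Pairwise incident lines that are not all coplanar have a unique common point. As $\Gamma$ permutes the lines $\ell_M$, it fixes this point.
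\end{proof}

We recall two standard facts about periods; see \cite[Chapters 5--7]{Huy}.
\begin{enumerate}
\item[(P1)] By the global Torelli theorem, $\cF_g'=\Gamma\backslash\cD'$, where $\cD'\subset\cD$ is the complement of a proper closed analytic subset and $\Gamma$ acts freely on $\cD'$. Moreover $R^2\pi_*\QQ=\mathbf P\oplus\QQ h$, where $\mathbf P$ is the local system attached to $P$.
\item[(P2)] Every point of $\cD$ is the period of a marked K3 surface on which $h$ is nef, and $h$ is then ample unless some root is orthogonal to both $h$ and the period. Such quasi-polarized surfaces, without their markings, form a smooth Deligne--Mumford stack \cite[Section 2]{Mau}. On an \'etale chart of this stack, the period map is a local isomorphism to $\cD$ by the local Torelli theorem.
\end{enumerate}

Choose smooth projective compactifications $\cS_g'\subset X$ and $\cF_g'\subset B$ such that $\pi$ extends to a morphism $\pi:X\to B$. Since the universal family is proper, the preimage of $\cF_g'$ in $X$ is $\cS_g'$.

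\begin{lemma}
\label{lem:H3}
If $X$ is rationally connected, then the restriction $H^3(X)\to H^3(\cS_V)$ is zero for some dense Zariski open subset $V\subset\cF_g'$.
\end{lemma}

\begin{proof}
The fibres of $\cS_g'\to\cF_g'$ have no odd cohomology. The Leray spectral sequence therefore gives an exact sequence, compatible with base change,
\begin{equation}
\label{eq:leray}
H^3(\cF_g')\xrightarrow{\ \pi^*\ }H^3(\cS_g')\longrightarrow H^1(\cF_g',\mathbf P)\oplus H^1(\cF_g')\,h .
\end{equation}
Let $u\in H^3(X)$, and let $\xi$ be its image in $H^1(\cF_g',\mathbf P)$. We first show that $\xi=0$. Let $\tilde\xi\in H^1(\cD',P)=\Hom(\pi_1(\cD'),P)$ be the pullback of $\xi$.

Fix any point of $\cD$. By (P2), there are a smooth variety $T$, a smooth proper family $Y\to T$ of quasi-polarized K3 surfaces, with $Y$ an algebraic space, and a ball $N\subset T$ that the period map identifies with a neighbourhood of this point. Let $T'\subset T$ be the Zariski open subset over which the fibres belong to $\cF_g'$. Then $N':=N\cap T'$ is identified with $N\cap\cD'$. Let $\phi:Y_{T'}\to\cS_g'\subset X$ be the classifying morphism. Resolve the closure of its graph to obtain morphisms
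\[
Y\xleftarrow{\ a\ }\widetilde Y\xrightarrow{\ b\ }X,
\]
where $\widetilde Y$ is smooth, and $a$ is proper and an isomorphism over $Y_{T'}$. The class $a_*b^*u\in H^3(Y)$ extends $\phi^*u$. But $Y_N$ is homotopy equivalent to a K3 surface, so $H^3(Y_N)=0$. Hence $\phi^*u$ vanishes on $Y_{N'}$, and $\tilde\xi$ vanishes on $N'$.

Since $\cD$ is simply connected, $\pi_1(\cD')$ is generated by conjugates of arbitrarily small loops around $\cD\setminus\cD'$. We have just seen that $\tilde\xi$ kills these loops, so $\tilde\xi=0$. The inflation--restriction sequence
\[
0\longrightarrow H^1(\Gamma,P)\longrightarrow H^1(\cF_g',\mathbf P)\longrightarrow H^1(\cD',P)
\]
and Lemma \ref{lem:fixed} now give $\xi=0$.

A very general fibre has Picard rank one, so a rational multiple $\eta\in H^2(X)$ of an ample class restricts to $h$ on the fibres. By \eqref{eq:leray}, we can write
\[
u|_{\cS_g'}=\pi^*\theta_3+\pi^*\theta_1\cup\eta,\qquad\theta_i\in H^i(\cF_g').
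\]
The variety $B$ is dominated by $X$, so it is rationally connected. Lemma \ref{lem:BS} gives a dense open subset $V\subset\cF_g'$, independent of $u$, on which all classes in $H^1(B)$ and $H^3(B)$ vanish. By the projection formula we obtain, in turn,
\[
(2g-2)\,\theta_1|_V=\pi_*(u\cup\eta)|_V=0,\qquad
(2g-2)\,\theta_3|_V=\pi_*(u\cup\eta^2)|_V=0 .
\]
Thus $u|_{\cS_V}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\in\CH^2(\cS_g')$. Take $t$ and $V$ from Theorem \ref{thm:BL}, and set $z=\alpha-tc_2(T_\pi)$. Shrink $V$ so that it is affine and satisfies Lemma \ref{lem:H3}. Then $B\setminus V$ is a divisor, and so is its preimage $X\setminus\cS_V$. Proposition \ref{prop:injective} shows that $z$ vanishes in $\CH^2(\cS_V)_\QQ$.

Now let $x\in\cF_g'$ be any closed point, and choose a smooth irreducible locally closed curve $C\subset\cF_g'$ that passes through $x$ and meets $V$. The class $z|_{\cS_C}$ is supported on finitely many fibres. Distinct fibres are disjoint and $S_x$ has trivial normal bundle, so $z|_{S_x}=0$. In other words,
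\[
\alpha|_{S_x}=t\,c_2(S_x)=24t\,o_{S_x}\quad\text{in }\CH^2(S_x)_\QQ .
\]
Taking degrees shows that $24t\in\ZZ$. By Ro\u{\i}tman's theorem \cite{Roi}, $\CH^2(S_x)$ has no torsion, so $\alpha|_{S_x}=24t\,o_{S_x}$ holds with integer coefficients.
\end{proof}

\end{document}
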